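\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{0}{#3}{#4}\Big|\,#5\right)}
\newcommand{\la}{\lambda}

\title{\bf Matrix elements of $SO(3)$ in $sl_3$ representations\\
from one contiguity relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We give a short proof of the formula of Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet
for the action of $SO(3)$ on the Gelfand--Tsetlin basis of an arbitrary finite-dimensional
irreducible $sl_3$-module, a double sum involving three Krawtchouk and two Racah
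polynomials. The main step is to find the matrix of a Weyl group element. The series that
defines the Racah polynomials satisfies one intertwining relation term by term, and its
symmetry supplies a second. These two relations characterize the matrix up to a scalar.
Neither $6j$-symbols nor any property of the Racah polynomials beyond their definition is
needed.
\end{abstract}
\hrule

\section{Introduction}

A rotation of three-dimensional space acts on every finite-dimensional irreducible
representation of $sl_3$. For symmetric powers of the defining representation, its matrix
is described by the bivariate Krawtchouk polynomials of Griffiths \cite{GVZ}. For a general
highest weight, Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet obtained an explicit double
sum of Krawtchouk and Racah polynomials \cite[Theorem 6.1]{CGPV}. The purpose of this paper
is to prove their formula, with all its signs and normalizations, by elementary means.

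\subsection*{On the earlier proofs}
The derivations discussed here, ours included, start from a factorization that goes back to
Chac\'on and Moshinsky \cite{CM,Ch}. A rotation is written as a product of three rotations
in the $(1,2)$-plane and two Weyl group elements. The planar rotations only involve $sl_2$
and give Krawtchouk polynomials \cite{Koo}. The difficulty lies in the Weyl group element,
which has been treated in two main ways.

The first is to identify its entries with $6j$-symbols \cite{CM,RSG}; see also \cite{GZ}.
In the streamlined version of Rowe, Sanders and de Guise \cite{RSG}, the module is realized
with oscillators, and $U(3)\times U(2)$ duality identifies the Gelfand--Tsetlin vectors, up
to phases, with coupled states of three spins. To reach an explicit formula, one must then
match the phases, evaluate the $6j$-symbol as a single sum, and bring this sum to the
required ${}_4F_3$ form.

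The second is that of \cite{CGPV}. An $sl_2$ Casimir element yields a three-term relation,
which is recognized as the Racah recurrence. The orthogonality relation of the Racah
polynomials then normalizes each row up to a sign, and two contiguity relations determine
these signs.

\subsection*{On the present proof}
We work directly in the Gelfand--Tsetlin basis and choose a Weyl group element that is an
involution. In suitable coordinates, the Racah series is visibly symmetric in the row and
column labels. It satisfies the intertwining relation for $e_{21}$ because of the identity
\begin{equation}\label{eq:linear}
(a-k)(b-c)+(b-k)(c-a)=(b-a)(c-k)\,.
\end{equation}
The boundary terms cause no trouble, since they are $a$-th differences of polynomials of
degree $a-1$. By symmetry, the relation for $e_{13}$ holds too. Now $e_{21}$ and $e_{13}$
generate the module from a single vector, so only one overall constant is left to find.
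This replaces the recurrence, the orthogonality relation and the analysis of signs all at
once.

The two identities that we prove along the way are classical. One is a contiguity relation
of the kind studied in \cite{Wil,CMVZ}, and the other is a special case of the
Pfaff--Saalsch\"utz sum. Contiguity relations are read as intertwining relations in the
sign computation of \cite{CGPV}, and in \cite{CPV} for Clebsch--Gordan coefficients. Our
contribution is the observation that a single termwise relation, together with symmetry,
proves the whole formula.

\subsection*{Outline}
Section \ref{sec:gt} fixes the basis and Section \ref{sec:problem} factorizes the rotation.
The planar rotations are computed in Section \ref{sec:K} and the Weyl group element in
Section \ref{sec:R}. The factors are multiplied in Section \ref{sec:main}.

\section{The Gelfand--Tsetlin basis}\label{sec:gt}

\paragraph{Patterns.}
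Let $V$ be the finite-dimensional irreducible $sl_3$-module of highest weight
$(\la_{31},\la_{32},\la_{33})$, where $\la_{31}+\la_{32}+\la_{33}=0$. Its Gelfand--Tsetlin
basis $\xi_\Lambda$ is indexed by the patterns $\Lambda=(\la_{21},\la_{11},\la_{22})$, that
is, the triples in $\la_{31}+\mathbb Z$ such that
\begin{equation}\label{eq:between}
\la_{31}\ge\la_{21}\ge\la_{32}\ge\la_{22}\ge\la_{33}\,,\qquad
\la_{21}\ge\la_{11}\ge\la_{22}\,.
\end{equation}
It is convenient to measure everything from $\la_{31}$. We put
\begin{equation}
\begin{gathered}
P=\la_{31}-\la_{32}\,,\qquad Q=\la_{31}-\la_{33}+1\,,\\
a=\la_{31}-\la_{21}\,,\qquad b=\la_{31}-\la_{22}+1\,,\qquad c=\la_{31}-\la_{11}\,,
\end{gathered}
\end{equation}
and also write $\Lambda=[a,b,c]$ and $\xi_\Lambda=\xi_{a,b,c}$. The patterns are then the
integer triples with
\begin{equation}\label{eq:pattern}
0\le a\le P<b\le Q\,,\qquad a\le c<b\,.
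\end{equation}
We set $\xi_{a,b,c}=0$ when $[a,b,c]$ is not a pattern.

\paragraph{Action of the generators.}
The eigenvalues of $e_{11},e_{22},e_{33}$ on $\xi_\Lambda$ are $\la_{11}$,
$\la_{21}+\la_{22}-\la_{11}$ and $-\la_{21}-\la_{22}$. Moreover,
\begin{subequations}\label{eq:action}
\begin{align}
e_{21}\,\xi_{a,b,c}&=\xi_{a,b,c+1}\,,\qquad\qquad
e_{12}\,\xi_{a,b,c}=(c-a)(b-c)\,\xi_{a,b,c-1}\,,\label{eq:sl2}\\
e_{13}\,\xi_{a,b,c}&=\frac{a(b-c)\,\xi_{a-1,b,c-1}-b(c-a)\,\xi_{a,b-1,c-1}}{b-a}\,,
\label{eq:e13}\\
e_{31}\,\xi_{a,b,c}&=\frac{(P-a)(Q-a)\,\xi_{a+1,b,c+1}-(b-P)(Q-b)\,\xi_{a,b+1,c+1}}{b-a}\,.
\end{align}
\end{subequations}
These are the standard formulas \cite[Theorem 2.3]{Mol} in the normalization of
\cite{CGPV}, in which the vectors of \cite{Mol} are multiplied by
$(P-a)!\,(Q-a)!\,(Q-b)!/(b-P-1)!$.

\paragraph{Scalar product.}
For a pattern $\Lambda=[a,b,c]$, define
\begin{equation}\label{eq:t}
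t(\Lambda)=t(\la_{21},\la_{11},\la_{22})
=(b-a)\,\frac{P!\,Q!\,c!\,(b-P-1)!\,(b-c-1)!}{(P-a)!\,(Q-a)!\,(c-a)!\,b!\,a!\,(Q-b)!}\,.
\end{equation}
This is the function $t$ of \cite{CGPV}. Let $\langle\cdot,\cdot\rangle$ be the bilinear
form for which the basis is orthogonal and
$\langle\xi_\Lambda,\xi_\Lambda\rangle=\nu_{a,b,c}:=c!/t(\Lambda)$. Up to a constant
factor, it is the usual contravariant form \cite[Proposition 2.4]{Mol}, so that
\begin{equation}\label{eq:adjoint}
\langle e_{21}u,v\rangle=\langle u,e_{12}v\rangle\,,\qquad
\langle e_{13}u,v\rangle=\langle u,e_{31}v\rangle\qquad(u,v\in V)\,.
\end{equation}
One can also read \eqref{eq:adjoint} off from \eqref{eq:action}, since
$\nu_{a,b,c+1}/\nu_{a,b,c}=(c+1-a)(b-c-1)$ and
\[
\frac{\nu_{a+1,b,c+1}}{\nu_{a,b,c}}=\frac{(a+1)(b-a)(b-c-1)}{(b-a-1)(P-a)(Q-a)}\,,\qquad
\frac{\nu_{a,b+1,c+1}}{\nu_{a,b,c}}=\frac{(b+1)(b-a)(c+1-a)}{(b-a+1)(b-P)(Q-b)}\,.
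\]

\section{The general problem: factorizing a rotation}\label{sec:problem}

Let $\pi$ denote the representation of $SL_3(\mathbb C)$ on $V$. For an operator $A$ on
$V$, we write $A\,\xi_\Lambda=\sum_{\Lambda'}A_{\Lambda',\Lambda}\,\xi_{\Lambda'}$. Every
$S\in SO(3)$ has the form $S=R^z_\chi R^y_\theta R^z_\phi$, where
\begin{equation}
R^z_\phi=\begin{pmatrix}\cos\phi&\sin\phi&0\\-\sin\phi&\cos\phi&0\\0&0&1\end{pmatrix},
\qquad
R^y_\theta=\begin{pmatrix}\cos\theta&0&-\sin\theta\\0&1&0\\\sin\theta&0&\cos\theta\end{pmatrix}.
\end{equation}
In keeping with \cite{CGPV}, the operator to be computed is $\sigma=\pi(S^{-1})$. The
half-turn
\begin{equation}
W=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&0\end{pmatrix}\in SO(3)
\end{equation}
satisfies $W^2=1$ and $R^y_\theta=WR^z_\theta W$. With $w=\pi(W)$ and
$\rho_\phi=\pi(R^z_\phi)^{-1}$, we therefore have
\begin{equation}\label{eq:factor}
\sigma=\rho_\phi\,w\,\rho_\theta\,w\,\rho_\chi\,.
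\end{equation}
The operator $w$ exchanges the eigenvalues of $e_{22}$ and $e_{33}$, and it obeys
\begin{equation}\label{eq:w}
w^2=1\,,\qquad w\,e_{31}=-e_{21}\,w\,,\qquad w\,e_{12}=-e_{13}\,w\,.
\end{equation}

\paragraph{Notation.}
With $(x)_k=x(x+1)\cdots(x+k-1)$, the Krawtchouk and Racah polynomials \cite{KLS} are the
terminating series
\begin{align}
K_n(x;p,N)&=\pFq{2}{1}{-n,\ -x}{-N}{\frac1p}\,,\\
\widetilde R_n(x;\alpha,\beta,\gamma,\delta)&=
\pFq{4}{3}{-n,\ n+\alpha+\beta+1,\ -x,\ x+\gamma+\delta+1}
{\alpha+1,\ \beta+\delta+1,\ \gamma+1}{1}\,.\label{eq:racah}
\end{align}
We will use twice that, for integers $0\le m\le M$ and $0\le k\le M$,
\begin{equation}\label{eq:binom}
\binom{M}{m}\frac{(-m)_k}{(-M)_k}=\binom{M-k}{M-m}\,.
\end{equation}
The right-hand side is a polynomial in $k$ of degree $M-m$.

Formulas containing angles are written for nonzero sines and cosines. They extend to all
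angles by continuity.

\section{Planar rotations and the Krawtchouk polynomials}\label{sec:K}

The following classical computation is included for completeness.

\begin{prop}\label{pr:K}
The entry $(\rho_\phi)_{\Lambda',\Lambda}$ vanishes unless $\la'_{21}=\la_{21}$ and
$\la'_{22}=\la_{22}$. In that case, with $N=\la_{21}-\la_{22}$, $i=\la_{11}-\la_{22}$ and
$j=\la'_{11}-\la_{22}$,
\begin{equation}\label{eq:rho}
(\rho_\phi)_{\Lambda',\Lambda}
=(-1)^j\,\frac{N!\,\tan^{i+j}(\phi)\cos^N(\phi)}{i!\,(N-j)!}\,K_i(j;\sin^2\phi,N)\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $\la_{21},\la_{22}$ and identify $\xi_\Lambda$ with the monomial $X^iY^{N-i}/i!$. By
\eqref{eq:sl2}, $e_{21}=Y\partial_X$ and $e_{12}=X\partial_Y$. Hence
$\rho_\phi=\exp\big(\phi(e_{21}-e_{12})\big)$ is the substitution
\[
Y\mapsto Z:=Y\cos\phi-X\sin\phi\,,\qquad
X\mapsto X\cos\phi+Y\sin\phi=\frac{X}{\cos\phi}+Z\tan\phi\,.
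\]
It sends $X^iY^{N-i}$ to $\sum_k\binom ik\cos^{-k}(\phi)\tan^{i-k}(\phi)\,X^kZ^{N-k}$. The
coefficient of $X^jY^{N-j}$ in this sum is
\[
(-1)^j\tan^{i+j}(\phi)\cos^N(\phi)\sum_k(-1)^k\binom ik\binom{N-k}{N-j}\sin^{-2k}(\phi)\,.
\]
By \eqref{eq:binom}, the last sum equals $\binom Nj K_i(j;\sin^2\phi,N)$. Multiplying by
$j!/i!$ gives \eqref{eq:rho}.
\end{proof}

\section{The half-turn and the Racah polynomials}\label{sec:R}

Call $\Lambda=[a,b,c]$ and $\Lambda'=[a',b',c']$ \emph{matched} if $c'=c$ and
\begin{equation}\label{eq:balance}
a+b+a'+b'=P+Q+c+1\,.
\end{equation}
Since $P+Q=3\la_{31}+1$, this amounts to
\begin{equation}\label{eq:matched}
\la_{11}=\la'_{11}=\la_{21}+\la_{22}+\la'_{21}+\la'_{22}\,.
\end{equation}
In other words, the weights of $\xi_\Lambda$ and $\xi_{\Lambda'}$ differ by the exchange of
their last two components. For $0\le a'\le\min(P,c)$, set
\begin{equation}\label{eq:F}
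F_c(a,b;a',b')=\sum_{k=0}^{a'}
\frac{(-a)_k(-b)_k\,(-a')_k(-b')_k}{k!\,(-P)_k(-Q)_k(-c)_k}\,.
\end{equation}
If $0\le a\le\min(P,c)$ as well, the sum stops at $\min(a,a')$, and so it is symmetric
under $(a,b)\leftrightarrow(a',b')$. For matched patterns, comparison with \eqref{eq:racah}
shows that
\begin{equation}\label{eq:FR}
F_c(a,b;a',b')=\widetilde R_{a}\big(a';\,-P-1,\ P-a-b,\ -c-1,\ a+b-P-Q-1\big)\,.
\end{equation}

\begin{prop}\label{pr:R}
Let $U$ be the operator on $V$ whose entries are
\begin{equation}\label{eq:U}
U_{\Lambda',\Lambda}=(-1)^{a+a'}\,t(\Lambda')\,F_c(a,b;a',b')
\end{equation}
if $\Lambda$ and $\Lambda'$ are matched, and $0$ otherwise. Then $U=w$ or $U=-w$.
\end{prop}

We prove this by studying the bilinear form $B(u,v)=\langle u,Uv\rangle$. On basis vectors
it is given by
\begin{equation}\label{eq:B}
B(\xi_\Lambda,\xi_{\Lambda'})=(-1)^{a+a'}\,c!\,F_c(a,b;a',b')
\end{equation}
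for matched patterns, and by $0$ otherwise. In particular, $B$ is symmetric. The first
lemma says that $F_c$ vanishes just outside the region \eqref{eq:pattern}, on the two faces
where this will be needed.

\begin{lemm}\label{le:boundary}
Let $[a',b',c]$ be a pattern. Let $a,b$ be integers satisfying \eqref{eq:balance}, with
$0\le a\le\min(P,c)$ and $b\in\{P,c\}$. Then $F_c(a,b;a',b')=0$.
\end{lemm}

\begin{proof}
Put $d=P+c-b$, so that $(b,d)$ is $(P,c)$ or $(c,P)$. The factor $(-b)_k$ cancels in
\eqref{eq:F}, which leaves
\[
F_c(a,b;a',b')=\sum_{k=0}^a(-1)^k\binom ak\,\frac{(-a')_k}{(-d)_k}\,\frac{(-b')_k}{(-Q)_k}\,.
\]
We have $a,a'\le d$ and $a,b'\le Q$. By \eqref{eq:binom}, the product of the two fractions
is therefore a polynomial in $k$ of degree $(d-a')+(Q-b')$. This degree equals $a-1$ by
\eqref{eq:balance}, so the $a$-th difference of the polynomial is zero.
\end{proof}

\begin{lemm}\label{le:contiguity}
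For all $u,v\in V$, one has $B(e_{13}u,v)=-B(u,e_{21}v)$.
\end{lemm}

\begin{proof}
Take $u=\xi_{a,b,c}$ and $v=\xi_{a',b',c'}$ in the basis. Both sides vanish unless $c'=c-1$
and \eqref{eq:balance} holds, so we assume these conditions. From
$x\,(1-x)_k=(x-k)(-x)_k$, used for $x=a$ and $x=b$, and from \eqref{eq:linear}, we get
\[
\frac{a(b-c)\,(1-a)_k(-b)_k+b(c-a)\,(-a)_k(1-b)_k}{b-a}=(c-k)\,(-a)_k(-b)_k\,.
\]
The case $x=c$ gives $(c-k)/(1-c)_k=c/(-c)_k$ for $k\le a'\le c-1$. Thus, term by term,
\begin{equation}\label{eq:contiguity}
\frac{a(b-c)\,F_{c-1}(a-1,b;a',b')+b(c-a)\,F_{c-1}(a,b-1;a',b')}{b-a}=c\,F_c(a,b;a',b')\,.
\end{equation}
Multiply this by $-(-1)^{a+a'}(c-1)!$. By \eqref{eq:action} and \eqref{eq:B}, the result is
the claim, provided that each term of \eqref{eq:contiguity} whose triple is not a pattern
is zero. There are three triples to examine.
\begin{itemize}
\item The triple $[a-1,b,c-1]$ is a pattern unless $a=0$. In that case its coefficient
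vanishes.
\item The triple $[a,b-1,c-1]$ is a pattern unless $a=c$ or $b-1=P$. If $a=c$, its
coefficient vanishes. If $a<c$ and $b-1=P$, Lemma \ref{le:boundary} gives
$F_{c-1}(a,P;a',b')=0$.
\item The triple $[a',b',c]$ is a pattern unless $b'=c$. In that case symmetry and Lemma
\ref{le:boundary} give $F_c(a,b;a',c)=F_c(a',c;a,b)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:R}]
Since $B$ is symmetric, Lemma \ref{le:contiguity} also gives $B(e_{21}u,v)=-B(u,e_{13}v)$.
By \eqref{eq:adjoint}, the two identities read
\[
e_{31}\,U=-U\,e_{21}\,,\qquad e_{12}\,U=-U\,e_{13}\,.
\]
Together with \eqref{eq:w}, they show that $wU$ commutes with $e_{21}$ and $e_{13}$. It
also preserves weights.

The elements $e_{21}$ and $e_{13}$ are the simple root vectors for the ordering $2,1,3$ of
the indices. They therefore generate $V$ from the lowest weight vector for this ordering.
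That vector spans its weight space, so $wU$ multiplies it by a scalar $\kappa$. It follows
that $wU=\kappa$ on all of $V$, that is, $U=\kappa w$.

Finally, the patterns $[0,P+1,0]$ and $[0,Q,0]$ are matched with each other and with no
other pattern. For them $F_0=1$, and $t([0,b,0])=(b-P-1)!/(Q-b)!$. Applying $U^2=\kappa^2$
to $\xi_{0,Q,0}$ gives $\kappa^2=t([0,P+1,0])\,t([0,Q,0])=1$.
\end{proof}

\section{Matrix elements of a general rotation}\label{sec:main}

For a pattern $\Lambda$, we abbreviate
\begin{multline}\label{eq:calR}
\mathcal R_\Lambda(\ell,n)=\widetilde R_{\la_{31}-\la_{21}}\big(\la_{31}-\ell;\
\la_{32}-\la_{31}-1,\ \la_{21}+\la_{22}+\la_{33}-1,\\
n+\la_{21}+\la_{22}-\la_{31}-1,\ -\la_{21}-\la_{22}-\la_{31}-1\big)\,.
\end{multline}
We can now state and prove \cite[Theorem 6.1]{CGPV}.

\begin{theo}\label{th:main}
Let $S=R^z_\chi R^y_\theta R^z_\phi$ and $\sigma=\pi(S^{-1})$. For all patterns $\Lambda$
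and $\Lambda'$,
\begin{align}
\sigma_{\Lambda',\Lambda}=
\sum_{n=\max\{-\la_{21},-\la'_{21}\}}^{\min\{-\la_{22},-\la'_{22}\}}\
&\sum_{\ell=\ell_{\min}}^{\min\{\la_{31},\,n-\la_{33}\}}
\mu_{\Lambda',\Lambda}(\ell,n)\,
K_{n+\la'_{21}}(\la'_{11}-\la'_{22};\sin^2\phi,\la'_{21}-\la'_{22})\nonumber\\
&\times\mathcal R_{\Lambda'}(\ell,n)\,
K_{\ell+\la_{21}+\la_{22}}(\ell+\la'_{21}+\la'_{22};\sin^2\theta,2\ell-n)\nonumber\\
&\times\mathcal R_{\Lambda}(\ell,n)\,
K_{\la_{11}-\la_{22}}(n+\la_{21};\sin^2\chi,\la_{21}-\la_{22})\,.\label{eq:main}
\end{align}
Here the sums run in unit steps,
\[
\ell_{\min}=\max\{\la_{32},\ n-\la_{32},\ -\la_{21}-\la_{22},\ n+\la_{21}+\la_{22},\
-\la'_{21}-\la'_{22},\ n+\la'_{21}+\la'_{22}\}\,,
\]
and, with $t$ given by \eqref{eq:t},
\begin{align}
\mu_{\Lambda',\Lambda}(\ell,n)={}&(-1)^{\la'_{11}+\ell-n}\,
t(\la'_{21},n+\la'_{21}+\la'_{22},\la'_{22})\;t(\ell,n+\la_{21}+\la_{22},n-\ell)\nonumber\\
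&\times\frac{(\la'_{21}-\la'_{22})!\,\tan^{n+\la'_{11}+\la'_{21}-\la'_{22}}(\phi)\,
\cos^{\la'_{21}-\la'_{22}}(\phi)}{(n+\la'_{21})!\,(\la'_{21}-\la'_{11})!}\nonumber\\
&\times\frac{(2\ell-n)!\,\tan^{2\ell+\la'_{21}+\la'_{22}+\la_{21}+\la_{22}}(\theta)\,
\cos^{2\ell-n}(\theta)}{(\ell+\la_{21}+\la_{22})!\,(\ell-n-\la'_{21}-\la'_{22})!}\nonumber\\
&\times\frac{(\la_{21}-\la_{22})!\,\tan^{n+\la_{11}+\la_{21}-\la_{22}}(\chi)\,
\cos^{\la_{21}-\la_{22}}(\chi)}{(\la_{11}-\la_{22})!\,(-n-\la_{22})!}\,.\label{eq:mu}
\end{align}
\end{theo}

\begin{proof}
The operator $w$ occurs twice in \eqref{eq:factor}, so Proposition \ref{pr:R} gives
$\sigma=\rho_\phi\,U\rho_\theta\,U\rho_\chi$. Hence
\[
\sigma_{\Lambda',\Lambda}=\sum_{\Lambda_1,\dots,\Lambda_4}
(\rho_\phi)_{\Lambda',\Lambda_1}\,U_{\Lambda_1,\Lambda_2}\,(\rho_\theta)_{\Lambda_2,\Lambda_3}\,
U_{\Lambda_3,\Lambda_4}\,(\rho_\chi)_{\Lambda_4,\Lambda}\,.
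\]
The planar rotations preserve $(\la_{21},\la_{22})$, and $U$ imposes \eqref{eq:matched}.
Two parameters $\ell,n$ remain free: with $y=n+\la_{21}+\la_{22}$ and
$y'=n+\la'_{21}+\la'_{22}$,
\[
\Lambda_1=(\la'_{21},y',\la'_{22})\,,\quad
\Lambda_2=(\ell,y',n-\ell)\,,\quad
\Lambda_3=(\ell,y,n-\ell)\,,\quad
\Lambda_4=(\la_{21},y,\la_{22})\,.
\]
The conditions \eqref{eq:between} for $\Lambda_1$ and $\Lambda_4$ give the range of $n$,
and those for $\Lambda_2$ and $\Lambda_3$ give the range of $\ell$. By \eqref{eq:U},
\eqref{eq:FR} and the symmetry of $F_c$,
\[
U_{\Lambda_1,\Lambda_2}=(-1)^{\ell-\la'_{21}}\,t(\Lambda_1)\,\mathcal R_{\Lambda'}(\ell,n)\,,
\qquad
U_{\Lambda_3,\Lambda_4}=(-1)^{\la_{21}-\ell}\,t(\Lambda_3)\,\mathcal R_{\Lambda}(\ell,n)\,.
\]
The other three factors are given by \eqref{eq:rho} with the following values:
\[
\begin{array}{c|ccc}
 & N & i & j\\ \hline
\rho_\phi & \la'_{21}-\la'_{22} & n+\la'_{21} & \la'_{11}-\la'_{22}\\
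\rho_\theta & 2\ell-n & \ell+\la_{21}+\la_{22} & \ell+\la'_{21}+\la'_{22}\\
\rho_\chi & \la_{21}-\la_{22} & \la_{11}-\la_{22} & n+\la_{21}
\end{array}
\]
They produce the three Krawtchouk polynomials in \eqref{eq:main} and the three fractions in
\eqref{eq:mu}. The five signs multiply to $-1$ raised to the power
\[
(\la'_{11}-\la'_{22})+(\ell-\la'_{21})+(\ell+\la'_{21}+\la'_{22})+(\la_{21}-\ell)-(n+\la_{21})
=\la'_{11}+\ell-n\,.\qedhere
\]
\end{proof}

\section{Conclusion}

Beyond the Gelfand--Tsetlin formulas and basic highest weight theory, the proof of Theorem
\ref{th:main} uses the binomial theorem, the identity \eqref{eq:linear}, and the vanishing
of high differences of a polynomial. The orthogonality of the Racah polynomials with the
present parameters is an input in \cite{CGPV}. Here it is a consequence, since it is the
identity $U^2=1$ written out in the basis.

The two lemmas have separate roles. The termwise computation in Lemma \ref{le:contiguity}
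would work with any coefficients in place of $1/\big(k!\,(-P)_k(-Q)_k\big)$, and their
actual values matter only at the boundary, in Lemma \ref{le:boundary}. It would be
interesting to know whether a similar separation helps to compute Weyl group elements in
the Gelfand--Tsetlin bases of $sl_n$ for $n>3$.

\end{document}
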